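# Norton's trace formulae from three Virasoro singular vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsuo expressed the trace of a product of $m\le5$ multiplication operators on the Griess algebra of a vertex operator algebra of class $\mathcal S^{2m}$. His derivation rests on a computer calculation with Casimir vectors of degree up to 10. We give a complete proof by hand in which no Casimir vector is computed. The traces are universal expressions, so they can be evaluated in a tensor product of two Virasoro algebras. There, three singular vectors of degrees 4, 6 and 6 determine them by linear interpolation.

## 1. Introduction

### The theorem

Let $V=\bigoplus_{n\ge0}V^n$ be a complex vertex operator algebra (VOA) with conformal vector $\omega$ and central charge $c$. All VOAs in this paper satisfy $V^0=\mathbb C\mathbf 1$ and $V^1=0$.

The Griess algebra $\mathcal B=V^2$, of dimension $d$, has the commutative product $xy=x_{(1)}y$ and the invariant form $(x|y)\mathbf 1=x_{(3)}y$. Let $R_x$ be multiplication by $x$, so that $R_\omega=2$. Put $\bar x=(x|\omega)$ and $(x|y|z)=(x|yz)$, and define
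$$(a_1,\dots,a_5)\mathbf 1=\frac1{5!}\sum_{\sigma\in S_5}\operatorname{sgn}(\sigma)\,a_{\sigma1\,(3)}\,a_{\sigma2\,(2)}\,a_{\sigma3\,(1)}\,a_{\sigma4\,(0)}\,a_{\sigma5}.\tag{1}$$
Let $P=\omega^\perp\subset\mathcal B$ be the space of primary vectors of degree 2. Set
$$D_2=c,\quad D_4=(5c+22)D_2,\quad D_6=(2c-1)(7c+68)D_4,$$
$$D_8=(3c+46)(5c+3)D_6,\quad D_{10}=10(11c+232)D_8.$$
As in [M], $V$ is *of class $\mathcal S^n$* if $D_n\ne0$ and every $\operatorname{Aut}V$-fixed vector of degree at most $n$ lies in the subalgebra $V_\omega$ generated by $\omega$.

Below, Cyc sums over cyclic permutations of the indices, and Sym sums the distinct terms obtained by permuting them. For $j$ modulo 5, put
$$\begin{aligned}T_j^+&=(a_{j-2}a_{j-1}|a_j|a_{j+1}a_{j+2}),\\ T_j^0&=(a_{j-2}a_{j+1}|a_j|a_{j-1}a_{j+2}),\\ T_j^-&=(a_{j-2}a_{j+2}|a_j|a_{j-1}a_{j+1}).\end{aligned}$$

**Theorem A** (Matsuo [M, Theorem 2.1]). *Suppose that the form on $\mathcal B$ is nondegenerate or that $\operatorname{Aut}V$ is finite. If $V$ is of class $\mathcal S^{2m}$ with $1\le m\le5$, then $\operatorname{Tr}R_{a_1}\cdots R_{a_m}=N_m(a_1,\dots,a_m)$ for all $a_i\in\mathcal B$, where*
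$$\begin{aligned}
N_1={}&(4d/c)\,\bar a_1,\\
N_2={}&(8d/c-2c\alpha)(a_1|a_2)+4\alpha\,\bar a_1\bar a_2,\\
N_3={}&A^\circ(a_1|a_2|a_3)+B^\circ\operatorname{Cyc}(a_1|a_2)\bar a_3+C^\circ\bar a_1\bar a_2\bar a_3,\\
N_4={}&A_1(a_1a_2|a_3a_4)+A_2(a_1a_3|a_2a_4)+A_3(a_1a_4|a_2a_3)+B\operatorname{Sym}(a_1|a_2|a_3)\bar a_4\\
&+C\operatorname{Sym}(a_1|a_2)(a_3|a_4)+D\operatorname{Sym}(a_1|a_2)\bar a_3\bar a_4+E\,\bar a_1\bar a_2\bar a_3\bar a_4,\\
N_5={}&\textstyle\sum_{j=1}^5\big[(X_j+Y)T_j^++X_jT_j^0+(X_j-Y)T_j^-\big]+(X_0-X_3-Y)T_3^+\\
&+\operatorname{Cyc}\big[B_1'(a_1a_2|a_3a_4)+B_2'(a_1a_3|a_2a_4)+B_3'(a_1a_4|a_2a_3)\big]\bar a_5\\
&+C'\operatorname{Sym}(a_1|a_2|a_3)(a_4|a_5)+D'\operatorname{Sym}(a_1|a_2|a_3)\bar a_4\bar a_5+E'\operatorname{Sym}(a_1|a_2)(a_3|a_4)\bar a_5\\
&+F'\operatorname{Sym}(a_1|a_2)\bar a_3\bar a_4\bar a_5+G'\,\bar a_1\cdots\bar a_5+Y\,(a_1,\dots,a_5).
\end{aligned}$$
*Here*
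$$\alpha=\frac{5c+22d}{D_4},\qquad\gamma=\frac{372c(d-1)}{D_6},\tag{2}$$
$$A^\circ=8d/c-3c\alpha+c^2\gamma,\qquad B^\circ=4(\alpha-c\gamma),\qquad C^\circ=16\gamma,$$
*and the remaining coefficients are the rational functions of $(c,d)$ tabulated in the Appendix.*

These are Matsuo's formulae, regrouped. The Appendix lists the misprints in his arXiv text that have been corrected.

### Previous work

Norton [N] found the formulae for the Monster algebra, using its construction and the character theory of the Monster. Matsuo [M] obtained the general theorem. He works out $m\le2$ and sketches the rest, which was done with Mathematica. For $m=5$ his method solves a $12\times12$ system over $\mathbb Q(c)$ for the Casimir vector of degree 10 and pairs the result with fivefold products.

Höhn [H] observed that this proof extends to conformal designs. Yamauchi [Y] organised it through Zhu's product and proved a variant for superalgebras, again by computer with explicit Casimir vectors. These are the simplest proofs I know of.

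### What is new

The proof here computes no Casimir vector and inverts no Gram matrix. It has three steps.

1. The trace is a universal expression, which makes sense in every VOA of central charge $c$ (§2).
2. Evaluating it in $\mathrm{Vir}_b\otimes\mathrm{Vir}_{c-b}$ at $b=-\frac{22}5,\frac12,-\frac{68}7$ determines $\operatorname{Tr}R_a^m$ (§§3–4).
3. The dependence on the order of the factors is governed by two constants, which follow from the formulae for $m\le3$ (§5).

The same interpolation gives the following result.

**Theorem B.** *Under the hypotheses of Theorem A with $m=4$, one of the following holds:*

* (i) $(P|P)=0$;
* (ii) *the form on $\mathcal B$ is nondegenerate and* $(c,d)=(-44/5,2)$;
* (iii) *the form on $\mathcal B$ is nondegenerate and* $(c,d)=(24,196884)$.

Results forcing $c=24$ under additional hypotheses appear in [M, §3] and [H, §4]. Case (ii), which is missing from [M, Theorem 3.2], is realised by $L(-44/5,0)\oplus L(-44/5,2)$; see [T]. The relation (9) below between $c$ and $d$ appears in [M] and [T].

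Several ingredients are borrowed and reproved here. Lemma 1 is Matsuo's starting point, in the form of [Y, Lemma 4.5]. The products $*_r$ are Zhu's [Z]. Matsuo [M, §3.2] draws constraints from a Virasoro vector of central charge $1/2$ that is assumed to lie in $V$. The new point, Proposition 5, is that such constraints hold whether or not $V$ contains such a vector.

### What is used about the table

Write $N_m(a)=N_m(a,\dots,a)$ and $N_0=d$. We need only three arithmetic facts about the coefficients. They are checked in the Appendix.

* **(T1)** The *shift rule* $N_m(a+\lambda\omega)=\sum_j\binom mj(2\lambda)^{m-j}N_j(a)$ holds in every VOA of central charge $c$, with $d$ regarded as a parameter.
* **(T2)** At $(c,d)=(24,196884)$ the coefficients are the integers in the last column of the table.
* **(T3)** At $(c,d)=(-44/5,2)$ we have $c(A_1+A_2+A_3)=-8878/35$ and $C=65/7$.

## 2. Traces are universal

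For $v$ of degree $h$, write $v_n=v_{(n+h-1)}$ and extend linearly in $v$. Thus $v_n$ lowers degrees by $n$. Besides the axioms, we use three standard facts about a VOA $U$.

* **(F1)** [L] There is a unique invariant bilinear form on $U$ with $(\mathbf 1|\mathbf 1)=1$. It is symmetric, its radical is an ideal, and $(x_nu|v)=(u|x_{-n}v)$ for $x\in U^2$.
* **(F2)** (Kac determinant; see [KR], [W].) If $D_n\neq0$, this form is nondegenerate on $U_\omega$ in degrees at most $n$.
* **(F3)** (Möbius covariance [BPZ].) Let $x,y,z$ be homogeneous of positive degree and killed by $L_1$. Then $(\mathbf 1|x_i\mathbf 1)=0$, and $(\mathbf 1|x_iy_j\mathbf 1)$ is a multiple of $(x|y)$. If $\deg x=\deg z$, the vacuum expectation of the product of $x_i,y_j,z_k$, in any order, is a multiple of $(x|y_0z)$. The multipliers depend only on the degrees, the indices and the order.

For $x,y\in U^2$ put
$$x\wedge y=\tfrac12(x_{-1}y-y_{-1}x)=x_{-1}y-\tfrac12L_{-1}(xy).$$
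This vector is primary of degree 3, because $L_1x_{-1}y=2xy$ and $U^1=0$. The commutator formula reads
$$[x_i,y_j]=\tfrac{i-j}2(xy)_{i+j}+(x\wedge y)_{i+j}+\tbinom{i+1}3(x|y)\delta_{i+j,0}.\tag{3}$$
In particular, $(x\wedge y)_0=[R_x,R_y]$ on $U^2$.

From now on $V$ satisfies the hypotheses of Theorem A for some $m$, and hence for all smaller $m$.

**Lemma 1.** *There is $\tau\in V_\omega$ such that $\operatorname{Tr}_{\mathcal B}v_0=(\tau|v)$ for all $v\in V^{\le2m}$.*

*Proof.* Fix $k\le2m$ and let $v\in V^k$. Suppose that $\mathcal B$ has an orthonormal basis $(x^i)$. Skew-symmetry and $L_1x^i=0$ give $(x^i|v_0x^i)=(-1)^k(x^i_{2-k}x^i|v)$. The vector $\sum_ix^i_{2-k}x^i$ is fixed by $\operatorname{Aut}V$, so it lies in $V_\omega$.

Suppose instead that the group is finite. By (F2), $V^k=V^k_\omega\oplus(V_\omega^k)^\perp$. The second summand is stable and has no nonzero fixed vector. Averaging shows that the invariant functional $v\mapsto\operatorname{Tr}_{\mathcal B}v_0$ vanishes on it. ∎

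Fix an expression for $\tau$ as a polynomial in the $L_{-k}$ applied to $\mathbf 1$. We never need to know it. It defines a vector $\tau$ in every VOA $U$ of central charge $c$. Put
$$\delta_U(v)=(\tau|v)-\operatorname{Tr}_{U^2}v_0.$$
Thus $\delta_V$ vanishes on $V^{\le2m}$.

A *word* in some homogeneous variables is an expression $x^1_{n_1}\cdots x^r_{n_r}\mathbf 1$ in which each $x^i$ is a variable or $\omega$. A *vacuum form* is an expression $(\mathbf 1|w)$, where $w$ is a fixed linear combination of words. It can be evaluated in every $U$ of central charge $c$. Modes of words may also be inserted in a vacuum form: the associativity formula expands them, and the sums are truncated by degree alone.

For $a\in U^2$ put
$$s_1=\bar a,\quad s_2=(a|a),\quad s_3=(a|a^2),\quad s_4=(a^2|a^2),\quad s_5=(a^2|a|a^2),$$
and let
$$M_0=\{1\},\quad M_1=\emptyset,\quad M_2=\{s_2\},\quad M_3=\{s_3\},\quad M_4=\{s_4,s_2^2\},\quad M_5=\{s_5,s_2s_3\}.$$

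**Lemma 2.** *(a) A vacuum form homogeneous of degree $j\le5$ in one primary variable $a\in U^2$ is a linear combination of $M_j$, with coefficients independent of $U$.*

*(b) Let $u,u'\in U^3$ and $z\in U^2$ be primary variables. A bilinear vacuum form in $u,u'$ is a constant multiple of $(u|u')$. A trilinear one in $u,z,u'$ is a constant multiple of $(u|z_0u')$.*

*Proof.* For primary $v$, the commutator $[L_i,v_k]$ is a numerical multiple of $v_{i+k}$. So all the $L_i$ can be removed, by moving them to the right if $i\ge0$ and to the left otherwise. Now (F3) gives (b), and (a) for $j\le3$.

Consider the vacuum expectation of four modes of arbitrary $p,q,r,s\in U^2$. It vanishes unless the leftmost mode has positive index. In that case, commute this mode to the right. By (3) and (F3), the result is a universal combination of $(pq|rs)$, $(p|q)(r|s)$ and their permutations. This settles $j=4$.

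For $j=5$, make the same move. Since $a\wedge a=0$, it produces four-letter words in $a^2,a,a,a$, and $s_2$ times three-letter words in $a$. ∎

For $v$ of degree $h$ and $r\ge1$, put $v*_rw=\sum_i\binom hi v_{(i-r)}w$. Write $*$ for $*_1$, and nest products to the right. The Borcherds identity gives, on any module,
$$(v*_rw)_0=\sum_{i\ge0}\tbinom{r+i-1}{i}\big(v_{1-r-i}\,w_{r+i-1}-(-1)^rw_{-i-1}\,v_{i+1}\big).\tag{4}$$

**Lemma 3.** *Let $w$ be a combination of words, and let $v$ be a variable or $\omega$. Then $\delta_U(v*_rw)$ for $r\ge2$, and $\delta_U(\omega*w-2w)$, are vacuum forms. So is*
$$\Theta(v^1,\dots,v^k)=\operatorname{Tr}_{U^2}(v^1_0\cdots v^k_0)+\delta_U(v^1*\cdots*v^k*\mathbf 1).$$

*Proof.* Restrict (4) to $U^2$. Apart from the term $v_0w_0$ when $r=1$, only multiples of $v_{-2}w_2$ and $w_{-2}v_2$ survive. These factor through $\mathbb C\mathbf 1$. So if $Z$ is a product of zero modes, then $\operatorname{Tr}_{U^2}(Zv_{-2}w_2)=(\mathbf 1|w_2Zv_{-2}\mathbf 1)$ is a vacuum form, and likewise with $v$ and $w$ exchanged. The pairing of $\tau$ with a word is also a vacuum form.

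This proves the first two claims. For the third, remove the factors $v^1,v^2,\dots$ one at a time. ∎

In $V$ we have $\Theta(v^1,\dots,v^k)=\operatorname{Tr}_{\mathcal B}v_0^1\cdots v_0^k$ whenever $\sum\deg v^i\le2m$. Write $\Theta_j(a)=\Theta(a,\dots,a)$, with $j$ arguments, so that $\Theta_0=d$.

## 3. The test algebra

Let $W=\mathrm{Vir}_b\otimes\mathrm{Vir}_{c-b}$ be the tensor product of the universal Virasoro VOAs of central charges $b$ and $c-b$. Let $e$ be the conformal vector of the first factor. Then $W^2$ has the basis $e,\ \omega-e$, on which $R_e$ has eigenvalues $2,0$. At $e$ we have $(s_1,\dots,s_5)=(b/2,b/2,b,2b,4b)$.

The vector $\hat e=e-(b/c)\omega$ is primary. Put
$$n=b(c-b),\qquad\varepsilon=1-2b/c,\qquad\sigma=n/c^2=(1-\varepsilon^2)/4.$$
At $\hat e$ we have
$$s_2=c\sigma/2,\quad s_3=c\sigma\varepsilon,\quad s_4=2c\sigma(1-3\sigma),\quad s_5=4c\sigma\varepsilon(1-2\sigma).\tag{5}$$

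Define a linear functional $\ell_b$ on polynomials in $t$ of degree at most $m$ by
$$\ell_b\big((t-2b/c)^j\big)=\Theta_j(\hat e).$$
If $V$ contained a Virasoro vector $e$ of central charge $b$, then $\ell_b(f)$ would be $\operatorname{Tr}_{\mathcal B}f(R_e)$.

**Lemma 4.** *If $\ell_b(t^j)=N_j(e)$ for all $b$ and all $j\le m$, then $\operatorname{Tr}R_a^m=N_m(a)$ for all $a\in\mathcal B$.*

*Proof.* The shift rule gives $N_j(\hat e)=\Theta_j(\hat e)$. By (5), the members of $M_j$ are linearly independent functions of $b$. Lemma 2 therefore gives $N_j(a)=\Theta_j(a)=\operatorname{Tr}R_a^j$ for $a\in P$. The traces also obey the shift rule, and $\mathcal B=P\oplus\mathbb C\omega$. ∎

For $v\in W$, let $[v]\in\mathbb C[t]$ be the eigenvalue of $v_0$ on the highest weight vector of the Verma module with weights $(t,2-t)$. By (4),
$$[e*w]=t[w],\qquad[\omega*w]=2[w],\qquad[v*_rw]=0\quad(r\ge2).\tag{6}$$
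For $w\in\mathrm{Vir}_b$ of degree $h$ we have $[e_{-1}w]=-h[w]$. Then (6) gives $[e_{-k}w]=(-1)^k((k-1)t+h)[w]$ for all $k\geq1$.

We use three classical singular vectors (cf. [W]). Each is killed by $e_1$ and $e_2$.

| $b$ | $\chi_b$ | $g_b=[\chi_b]$ |
|---|---|---|
| $-22/5$ | $(5e_{-2}^2-3e_{-4})\mathbf 1$ | $t(5t+1)$ |
| $1/2$ | $(64e_{-2}^3+93e_{-3}^2-264e_{-4}e_{-2}-108e_{-6})\mathbf 1$ | $2t(2t-1)(16t-1)$ |
| $-68/7$ | $(49e_{-2}^3-7e_{-3}^2-77e_{-4}e_{-2}-38e_{-6})\mathbf 1$ | $t(7t+2)(7t+3)$ |

**Proposition 5.** *Suppose that for each $j<m$ the members of $M_j$ are linearly independent functions on $P$. Let $b$ be one of the three values above. Then $\ell_b(f)=f(2)$ for every multiple $f$ of $g_b$ of degree at most $m$.*

*Proof.* We first show that
$$\delta_W(v)=\ell_b([v])-[v](0)-[v](2)\qquad\text{for }v\in W^{\le2m}.\tag{7}$$
For $x\in\{\hat e,\omega\}$, the operator $x*_r$ equals $x_{-r-1}+2x_{-r}+x_{-r+1}$. Call the operators $\hat e*_r$ and $\omega*_r$ with $r\ge2$, and the operator $(\omega*_1)-2$, *null*.

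By the Poincaré–Birkhoff–Witt theorem and induction on the degree, $W^{\le2m}$ is spanned by vectors $v$ of the following kind: a product of null operators and copies of $\hat e*_1$ is applied to $\mathbf 1$, with $\sum(r+1)\le2m$ and with the copies of $\hat e*_1$ on the right.

If no null operator occurs, then $[v]=(t-2b/c)^j$ for some $j$, and (7) is the definition of $\Theta_j$.

Otherwise $v$ begins with a null operator, so $[v]=0$ by (6). The bound $\sum(r+1)\le2m$ then forces $\hat e$ to occur at most $m-1$ times. Replace $\hat e$ by a primary variable $a$. By Lemmas 3 and 2, $\delta_U(v)$ is a universal combination of $M_j$ for some $j<m$. It vanishes for $U=V$, so its coefficients are zero. Hence $\delta_W(v)=0$, which proves (7).

Now take $v=e*\cdots*e*\chi_b$, so that $[v]=t^ig_b$. If this polynomial has degree at most $m$, then $v\in W^{\le2m}$, and $b\ne c$ because $D_{2m}\ne0$. The singular vector $\chi_b$ lies in the radical of $W$, and hence so does $v$. Thus $(\tau|v)=0$, and $v_0$ maps $W^2$ into the radical. The radical meets $W^2$ trivially because $b\ne0,c$. So $\delta_W(v)=0$, and (7) gives the result, since $g_b(0)=0$. ∎

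## 4. Interpolation

Put $q=t(2-t)=1-(1-t)^2$. By Lemma 2 and (5), $\Theta_j(\hat e)$ is a polynomial in $\varepsilon$ of degree at most $j$ and of the parity of $j$. Since $1-t=\varepsilon-(t-2b/c)$, the same is true of $\ell_b((1-t)^j)$.

At $b=0$ and $b=c$ we have $\ell_b(f)=d\,f(2b/c)$, which vanishes when $q$ divides $f$. Therefore $\nu_b(f)=\ell_b(qf)/n$ is a polynomial in $b$. The degree and parity conditions give, for $m\ge2,3,4,5$ respectively,
$$\begin{aligned}\nu_b(1)&=\alpha,&\nu_b(1-t)&=\gamma(c-2b),\\ \nu_b(q)&=\alpha'+\alpha''n,&\nu_b(q(1-t))&=(\gamma'+\gamma''n)(c-2b),\end{aligned}\tag{8}$$
with constants independent of $b$.

For the moment $\alpha$ and $\gamma$ denote the constants in (8). We have $\ell_b(t)=2db/c$, and the first line of (8) says that
$$\ell_b(t^2)=4db/c-\alpha n,\qquad\ell_b(t^3)=8db/c-3\alpha n+\gamma n(c-2b).$$
These three expressions are $N_1(e),N_2(e),N_3(e)$, provided that $\alpha$ and $\gamma$ have the values (2).

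**Throughout this section we assume $(P|P)\ne0$.** Then Proposition 5 applies for $m\le3$. Whenever it applies, $\nu_b$ kills the multiples of $g_b/t$ of degree at most $m-2$.

### 4.1. The cases $m\le3$

At $b=-22/5$, the relation $\ell_b(5t^2+t)=22$ gives $\alpha=(5c+22d)/D_4$. With Lemma 4 and polarisation, this settles $m\le2$.

Let $m=3$. At $b=-22/5$, the relation $\nu_b(5t+1)=0$ gives $6\alpha=(5c+44)\gamma$. Hence
$$\nu_b(t)=\tfrac\gamma6(44-c+12b),\qquad132\,d/c=(5c+22)(5c+44)\gamma-30.$$
At $b=1/2$ we have $g_b/2=93t-q(32t+46)$, and $\ell_b(g_b/2)=186$ becomes
$$372(d/c-2)=(2c-1)(33c+604)\gamma.$$
Eliminating $d/c$ and then substituting back, we get
$$(c^2-55c+748)\gamma=186,\qquad372(d-1)=(2c-1)(5c+22)(7c+68)\gamma.\tag{9}$$
So $\gamma$ has the value (2), and $\operatorname{Tr}R_a^3=N_3(a)$.

*The form on $\mathcal B$ is now nondegenerate.* To see this we may assume that $G=\operatorname{Aut}V$ is finite. Let $\bar V$ be the quotient of $V$ by its radical. By averaging, the $G$-fixed vectors of $\bar V$ lift to fixed vectors of $V$. So the proof of Lemma 1 applies to $\bar V$, and with it the proof of (9). Since (9) determines $d$ from $c$, we get $\dim\bar V^2=d$.

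The $R_x$ are self-adjoint, so $\operatorname{Tr}R_{a_1}\cdots R_{a_k}$ is invariant under reversal as well as rotation. For $k=3$ it is therefore symmetric, and polarisation settles $m=3$.

### 4.2. Proof of Theorem B

**Suppose that $s_3=0$ on $P$.** Then $xy=(4/c)(x|y)\omega$ for $x,y\in P$, so $\operatorname{Tr}R_a^2=16s_2/c$ for $a\in P$. Comparison with $N_2$ gives $c^2\alpha=4(d-2)$. By (2), this is
$$c(5c+44)=2(d-2)(44-c).\tag{10}$$

Assume that $5c+44\ne0$. Substituting $d-2=c^2(5c+44)\gamma/24$ in (10) gives $c(44-c)\gamma=12$. Then (9) gives $3c^2-134c+136=0$. This quadratic is irreducible over $\mathbb Q$. By (10) it must be proportional to $5c^2+(2d+40)c-88(d-2)$, which the sign of the middle coefficient forbids.

So $c=-44/5$, and $d=2$ by (10). This is case (ii).

**Suppose that $s_3\neq0$ on $P$.** Then Proposition 5 applies with $m=4$. Reducing $q$ modulo $g_b/t$, and using the values of $\nu_b(1)$ and $\nu_b(t)$, we obtain:

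| $b$ | $q \bmod g_b/t$ | $6\nu_b(q)/\gamma$ |
|---|---|---|
| $-22/5$ | $-11/25$ | $-11(5c+44)/25$ |
| $1/2$ | $(46t+1)/32$ | $(2344-41c)/32$ |
| $-68/7$ | $(133t+6)/49$ | $-(9388+103c)/49$ |

By (8), the last column is an affine function of $n=b(c-b)$, say of slope $\kappa$. Subtracting the first row from the other two gives
$$8\kappa(10c+39)=3(5c+504),\qquad31\kappa(35c+494)=4(8791-5c).$$
Eliminating $\kappa$ yields
$$0=93(5c+504)(35c+494)-32(8791-5c)(10c+39)=3575(c-24)(5c-142).$$
For $c=142/5$, (9) gives $\gamma=-25$ and $d<0$. Hence
$$c=24,\qquad\gamma=93/2,\qquad\alpha=1271,\qquad d=196884.$$
This is case (iii). ∎

### 4.3. Fourth and fifth powers in case (iii)

The first two rows of the last table give $\nu_b(q)=253+\frac{13}2n$.

For $m=5$ we must check that $s_4$ and $s_2^2$ are independent on $P$. Suppose that $s_4=ks_2^2$ on $P$. Write $x\otimes y$ for the operator $z\mapsto(y|z)x$. Differentiating twice at $a\in P$ shows that the self-adjoint operator
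$$S=R_{a^2}+2R_a^2-ks_2-2k\,a\otimes a$$
maps $P$ into $\mathbb C\omega$. Since $S\omega=6a^2-ks_2\omega$ and $(\omega|\omega)=12$, it follows that
$$\operatorname{Tr}S=(1-k)s_2,\qquad\operatorname{Tr}R_aS=2s_3.$$
On the other hand, the formulae for $m\le3$ give
$$\operatorname{Tr}S=(74868-196886k)s_2,\qquad\operatorname{Tr}R_aS=(6420-2k)s_3.$$
Thus $k=74867/196885$ and $k=3209$, a contradiction.

So Proposition 5 applies with $m=5$. With the known values of $\nu_b(1)$ and $\nu_b(t)$, it gives, for $\deg f\le3$,
$$\nu_{-22/5}(f)=1271f(-\tfrac15),\qquad\nu_{1/2}(f)=279f(\tfrac12)+992f(\tfrac1{16}).$$
Hence $\gamma'+\gamma''n$ equals $-1023/50$ at $n=-3124/25$ and $1209/128$ at $n=47/4$. Therefore $\gamma'+\gamma''n=(220+7n)/32$.

Expanding (8) now gives
$$\begin{aligned}\ell_b(t^2)&=2310b+1271b^2,\\\ell_b(t^3)&=900b+465b^2+93b^3,\\\ell_b(t^4)&=432b+267b^2+60b^3+\tfrac{13}2b^4,\\\ell_b(t^5)&=240b+170b^2+\tfrac{185}4b^3+\tfrac{25}4b^4+\tfrac7{16}b^5.\end{aligned}$$
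By (T2),
$$\begin{aligned}N_4(a)&=216s_4+456s_3s_1+156s_2^2+480s_2s_1^2+104s_1^4,\\N_5(a)&=60s_5+130s_4s_1+80s_3s_2+140s_3s_1^2+90s_2^2s_1+100s_2s_1^3+14s_1^5.\end{aligned}$$
At $a=e$ these are $\ell_b(t^4)$ and $\ell_b(t^5)$. By Lemma 4, $\operatorname{Tr}R_a^m=N_m(a)$ for $m=4,5$.

## 5. The order of the factors

We remain in case (iii), with $m=4$ or $5$. Denote the arguments by $(x,y,v,w)$ or $(x,y,z,v,w)$. Let $\mathcal A$ be the signed sum over the four permutations generated by $x\leftrightarrow y$ and $v\leftrightarrow w$. Put
$$\Delta=\operatorname{Tr}R_{a_1}\cdots R_{a_m}-N_m.$$
This form vanishes on the diagonal. By (T2), it is invariant under rotation and reversal.

**It suffices to prove that $\mathcal A\Delta=0$.** Indeed, consider $\Delta(x,y,\dots)-\Delta(y,x,\dots)$ as a function of its last $m-2$ arguments. By dihedral invariance it changes sign when they are reversed. If $\mathcal A\Delta=0$, it is unchanged when the last two are exchanged. These two operations are transpositions that generate $S_{m-2}$ and are conjugate in it, so the function is zero. Then $\Delta$ is symmetric, and hence zero.

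Put $u=x\wedge y$ and $u'=v\wedge w$. Applying $\mathcal A$ to the trace gives $\operatorname{Tr}u_0u_0'$ for $m=4$, and $\operatorname{Tr}u_0R_zu'_0$ for $m=5$.

**Lemma 6.** *We have $(u|u')=(xv|yw)-(xw|yv)$ and*
$$(u|z_0u')=\mathcal A\big[\tfrac12(zv|x|yw)+\tfrac12(zx|v|yw)-\tfrac14(xv|z|yw)\big]-(x,y,z,v,w).$$

*Proof.* By (3), $x_1v_{-1}w=(xv)w+[R_x,R_v]w$, so $x_1u'=(xv)w-(xw)v$. Primary vectors are orthogonal to $L_{-1}\mathcal B$, so $(u|u')=(y|x_1u')$. This gives the first formula.

By (3) and $[v_0,L_{-1}]=v_{-1}$,
$$v_0(v\wedge w)\equiv\tfrac12\,v\wedge vw+\tfrac12\,v^2\wedge w\pmod{L_{-1}\mathcal B}.$$
Therefore
$$2(u|v_0u')=(v^2|x|yw)-(v^2|y|xw)-(vw|x|yv)+(vw|y|xv).\tag{11}$$

Let $\Psi$ be the term $\mathcal A[\cdots]$ in the statement. At $z=v$ its last two summands cancel, so (11) says that $(u|z_0u')-\Psi$ vanishes at $z=v$. This difference is skew in $x,y$, skew in $v,w$, and invariant under exchanging the two pairs. It is therefore alternating, and so equals its own signed average over $S_5$.

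The signed average of $\Psi$ is zero, because the product is commutative. That of $(u|z_0u')$ is $-(x,y,z,v,w)$, because (1) is the signed average of $(y_{-1}x|z_0v_{-1}w)$. ∎

### 5.1. Antisymmetrising $N_m$

We use the values (T2). The operator $\mathcal A$ kills every expression that is symmetric in $x,y$ or in $v,w$. Hence
$$\mathcal AN_4=2(-116-166)(u|u')=-564(u|u').$$
The contributions to $\mathcal AN_5$ are as follows.

* The terms $T_j^{\pm},T_j^0$ with $j=3$ give $26\,\mathcal A(xv|z|yw)$.
* Those with $j=1,2$ give $-52\,\mathcal A(zv|x|yw)$.
* Those with $j=4,5$ give $-52\,\mathcal A(zx|v|yw)$.
* The alternating term gives $104(x,y,z,v,w)$.
* The $B'_i$ terms give $2(-14-20)\bar z(u|u')$.

By Lemma 6,
$$\mathcal AN_5=-104(u|z_0u')-68\,\bar z\,(u|u').$$

### 5.2. Antisymmetrising the trace

By Lemmas 3 and 2(b), there are constants $\lambda,\mu$ such that
$$\operatorname{Tr}u_0u'_0=\lambda(u|u'),\qquad\operatorname{Tr}u_0R_zu_0'=\mu(u|z_0u')\quad(z\in P).\tag{12}$$
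We find them by contraction. Take $a\in P$ and an orthonormal basis $(x^i)$ of $\mathcal B$. Put
$$\Gamma_0=\sum_iR_{x^i}^2,\qquad\Gamma_1=\sum_iR_{x^i}R_aR_{x^i}.$$
Then $(y|\Gamma_0z)=\operatorname{Tr}R_yR_z$ and $(y|\Gamma_1z)=\operatorname{Tr}R_yR_aR_z$. So the formulae for $m=2,3$ give
$$\Gamma_0=4620+5084\,\omega\otimes\omega,\qquad\Gamma_1=900R_a+620(a\otimes\omega+\omega\otimes a).$$

Sum (12) over $u=u'=a\wedge x^i$, with $z=a$. The left sides become
$$\begin{aligned}2\operatorname{Tr}(R_a\Gamma_1-R_a^2\Gamma_0)&=2\big[4620(900-4620)+4(620-5084)\big]s_2=-34408512\,s_2,\\\operatorname{Tr}(R_a^2\Gamma_1-R_a^3\Gamma_0)&=\big[900(900-4620)+4(620-5084)\big]s_3=-3365856\,s_3.\end{aligned}$$
By Lemma 6 and (11), the right sides become
$$\lambda\operatorname{Tr}(R_{a^2}-R_a^2)=61008\,\lambda s_2,\qquad\tfrac\mu2\operatorname{Tr}(R_{a\cdot a^2}-R_a^3)=32364\,\mu s_3.$$
Neither $s_2$ nor $s_3$ vanishes identically on $P$, so $\lambda=-564$ and $\mu=-104$.

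This proves $\mathcal A\Delta=0$ for $m=4$, and for $m=5$ when $z\in P$. For $z=\omega$, the required identity is $2(-564)=-104\cdot3-68\cdot12$, which holds. Theorem A follows in case (iii).

## 6. The two remaining cases

**Suppose that $(P|P)=0$,** with any $m\le5$. Then $P$ lies in the radical of $V$, which is an ideal. The trace is a multilinear vacuum form by Lemma 3, so it vanishes when an argument lies in $P$. So does $N_m$. When all arguments equal $\omega$, both sides are $2^md$, by (T1).

**In case (ii),** with $m=4$ or $5$, we have $\mathcal B=\mathbb C\omega\oplus\mathbb Ca$, where $a\in P$ is scaled so that $a^2=2\omega$. This algebra is associative, and the form (1) vanishes on it. So both sides of Theorem A are symmetric. By the shift rule it suffices to compare them at $a$, where
$$s_1=s_3=s_5=0,\qquad s_2=c/2,\qquad s_4=2c.$$
The eigenvalues of $R_a$ are $\pm2$. For $m=5$ both sides vanish. For $m=4$, (T3) gives
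$$N_4(a)=2c(A_1+A_2+A_3)+\tfrac34c^2C=\frac{-17756+18876}{35}=32=\operatorname{Tr}R_a^4.$$
This completes the proof of Theorem A. ∎

## Appendix. Matsuo's coefficients

Each coefficient of $N_m$ has the form $k+(d-1)Q/D_{2m}$. The last column is its value at $(c,d)=(24,196884)$.

| $m$ | | $k$ | $Q$ | value |
|---|---|---|---|---|
| 3 | $A^\circ$ | $8/c-3$ | $8c^3-890c^2+24472c-11968$ | 900 |
| | $B^\circ$ | $4/c$ | $-8(32c^2-1419c+748)$ | 620 |
| | $C^\circ$ | 0 | $5952c$ | 744 |
| 4 | $A_1$ | $8/c-2$ | $2455c^4-193958c^3+4032472c^2+539488c-1651584$ | 166 |
| | $A_2$ | $-1$ | $-c(60c^4-4929c^3+96248c^2+258428c-56304)$ | −116 |
| | $A_3$ | $-1$ | $c(60c^4-3969c^3+20752c^2+1761292c+127440)$ | 166 |
| | $B$ | $4/c$ | $4(120c^4-14853c^3+424928c^2+11132c-206448)$ | 114 |
| | $C$ | 0 | $8c(120c^3-9437c^2+187858c+22968)$ | 52 |
| | $D$ | 0 | $-192c(100c^2-4297c-2852)$ | 80 |
| | $E$ | 0 | $15744c(30c+47)$ | 104 |
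| 5 | $X_0$ | $8/c-2$ | $-5(100c^6-2405c^5-1037398c^4+70463896c^3-1249353984c^2+60544768c+766334976)$ | 30 |
| | $X_1$ | 0 | $c(700c^5-67925c^4+2261018c^3-36941224c^2+526866240c-3357247488)$ | 4 |
| | $X_2$ | $-1$ | $-c(700c^5-51445c^4-271114c^3+83492128c^2-1280544096c-4995725568)$ | 4 |
| | $X_3$ | 0 | $-c(500c^5-82955c^4+5023222c^3-122369272c^2+861258816c+1610972160)$ | 4 |
| | $X_4$ | 0 | $c(500c^5-29035c^4+518574c^3-15730088c^2+553755136c-3442893312)$ | 4 |
| | $X_5$ | 0 | $-c(500c^5-14795c^4-1601402c^3+87247208c^2-1076538432c-3656036352)$ | 4 |
| | $Y$ | 0 | $-10c(100c^5-13295c^4+498218c^3-387184c^2-189230304c-5501184)$ | 26 |
| | $B_1'$ | $4/c$ | $4(500c^5+288745c^4-25478878c^3+569319488c^2-269795104c-478959360)$ | 20 |
| | $B_2'$ | 0 | $-4c(8100c^4-616655c^3+8745246c^2+142937384c-614801472)$ | −14 |
| | $B_3'$ | 0 | $4c(8100c^4-482575c^3-1572066c^2+339056296c-368532288)$ | 20 |
| | $C'$ | 0 | $-8c(1780c^4-264997c^3+12872162c^2-203786696c-26642880)$ | 8 |
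| | $D'$ | 0 | $64c(3620c^3-510813c^2+15237868c+4458096)$ | 14 |
| | $E'$ | 0 | $256c(2095c^3-161208c^2+3064358c+3847956)$ | 6 |
| | $F'$ | 0 | $-3840c(3000c^2-125177c-223532)$ | 10 |
| | $G'$ | 0 | $3333120c(90c+259)$ | 14 |

**Check of (T1).** Let $\partial$ be the derivative in the direction $\omega$. Then $\partial s_1=c/2$, $\partial s_2=2s_1$, and $\partial s_j=2js_{j-1}$ for $j=3,4,5$. The shift rule is equivalent to $\partial N_m=2mN_{m-1}$. For $m\le3$ this holds identically in $\alpha$ and $\gamma$. For $m=4,5$ it reads
$$A+\tfrac c4B=A^\circ,\qquad B+\tfrac12C+\tfrac c4D=B^\circ,\qquad\tfrac32D+\tfrac c4E=C^\circ,$$
$$A'+\tfrac c4B'=A,\qquad B'+\tfrac12C'+\tfrac c4D'=B,\qquad2C'+\tfrac c4E'=C,$$
$$D'+E'+\tfrac c4F'=D,\qquad2F'+\tfrac c4G'=E.$$
Here $A=A_1+A_2+A_3$, $B'=B_1'+B_2'+B_3'$ and $A'=X_0+3(X_1+X_2+X_4+X_5)+2X_3-Y$. Adding rows gives:

| | $k$ | $Q$ |
|---|---|---|
| $A$ | $8/c-4$ | $3415c^4-269454c^3+5535336c^2+723232c-1651584$ |
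| $A'$ | $8/c-5$ | $-500c^6-47175c^5+14079050c^4-781684720c^3+12945060960c^2+1975183360c-3831674880$ |
| $B'$ | $4/c$ | $4(500c^5+422825c^4-35796190c^3+765438400c^2-23525920c-478959360)$ |

In each identity the $k$-parts visibly agree. The $Q$-parts agree after one multiplication of the right side, by $D_8/D_6=15c^2+239c+138$ or by $D_{10}/D_8=10(11c+232)$.

**Check of (T2).** Substitute $c=24$. The factor $(d-1)/D_{2m}$ equals $1/192$, $1/2786688$ and $1/13821972480$ for $m=3,4,5$.

**Check of (T3).** At $c=-44/5$, the quotient $cQ/D_8$ for $A$ is $-2078/7$, and the quotient $Q/D_8$ for $C$ is $65/7$.

**Misprints.** The statement above differs from the arXiv text of [M] only in the following places, given in the notation of [M].

* In A.1, $B$ has a misplaced bracket and a missing term. It should read
$$4c(1050c^4+30905c^3+289750c^2+281168c-23952)+4d(120c^4-14853c^3+424928c^2+11132c-206448).$$
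* In A.1, one of the two factors $d-1$ printed in $D$ belongs to $E$.
* In A.2, $G$ lacks a factor 10.
* In A.2, $H$ is the coefficient for the sum (1) without the factor $1/5!$. With that factor, the coefficient is $Y=120H/D_{10}$. Its value for the moonshine module is 26, where Corollary 4.1 of [M] prints 52.
* In part (5) of the theorem, the last index $i_3$ should be $i_5$.

The printed $B,D,E,G,H$ already disagree with Corollary 4.1 of [M] at $(24,196884)$.
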